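\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathfrak{Re}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Zeta at neighbouring local extrema]{The fourth moment of the Riemann zeta function over neighbouring local extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the maximum of $|\zeta(1/2+it)|$ between the $n$th zero and the next. Conrey and Ghosh found the mean of $M_n^2$, but for the fourth moment only bounds are known. Assuming the Generalised Riemann Hypothesis, we show that the sum of $M_n^2M_{n+r}^2$ over zeros up to height $T$ and over $|r|\leq R$ is asymptotic to an explicit multiple of $T(\log T)^5$, where $R$ may tend to infinity arbitrarily slowly.

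The main step is an asymptotic formula for certain bilinear sums with kernel $e(2\sqrt{mn})$, whose main term is as large as the bound given by the large sieve.
\end{abstract}

\maketitle

\section{Background}

Assume the Riemann Hypothesis, let $0<\gamma_1\leq\gamma_2\leq\dots$ be the ordinates of the zeros of $\zeta(s)$, and put
\[
M_n=\max_{\gamma_n\leq t\leq\gamma_{n+1}}\left|\zeta\left(\tfrac12+it\right)\right|,
\]
with $M_n=0$ for $n\leq0$. A theorem of Conrey and Ghosh \cite{CG} states that
\begin{equation}\label{eq:CG}
\sum_{\gamma_n\leq T}M_n^2\sim\frac{e^2-5}{4\pi}\,T(\log T)^2 .
\end{equation}
Hughes, Lugmayer and Pearce-Crump \cite{HLP} recently extended this to a complete asymptotic expansion.

Much less is known at the next order. Conrey \cite{Con} proved that
\begin{equation}\label{eq:Conrey}
\frac{\sqrt{21}}{90\pi^2}+o(1)\leq\frac{1}{T(\log T)^5}\sum_{\gamma_n\leq T}M_n^4\leq\frac{1}{2\sqrt{15}\,\pi^2}+o(1).
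\end{equation}
Milinovich \cite{Mil} conjectured that the $2k$th moment is asymptotic to a multiple of $T(\log T)^{k^2+1}$. In terms of Hardy's function $Z(t)$, this moment is essentially $k\int|Z|^{2k-1}|Z'|$. Its constant is therefore predicted by the random matrix calculations of Hughes \cite{Hug}, Winn \cite{Winn}, and Assiotis, Keating and Warren \cite{AKW}, and its order of magnitude follows from work of Curran and Heycock \cite{CH}. The odd power of $|Z'|$ is what separates it from the classical mean values.

A second way to pass to higher order, introduced by Fyodorov and Keating \cite{FK}, is to take moments of short averages. For the measure $Z(t)^2\,dt$, Bailey and Keating \cite{BK} derived precise conjectures for these. Kovaleva \cite{Kov} computed the mean square from the shifted fourth moment, and Curran \cite{Cur} found sharp bounds for smaller powers. The corresponding measure for the local extrema is $|Z(t)Z'(t)|\,dt$, and for this the shifted fourth moment gives only bounds.

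Both problems lead to sums of $e(2\sqrt n)$, where $e(x)=e^{2\pi ix}$, over products of primes $n\leq X$. The Riemann Hypothesis bounds such sums by about $X^{3/4}$, and this is exactly the size at which they affect the leading constant. The exponent $3/4$ is a familiar barrier from Hypothesis S of Iwaniec, Luo and Sarnak \cite{ILS}; see \cite{Ye} for a recent account. No estimate for general bilinear forms can pass it, since the coefficients of a modular form resonate with $e(2\sqrt{mn})$ by Voronoi's formula.

\section{Results}

By GRH we mean the Riemann Hypothesis for Dirichlet $L$-functions and for the $L$-functions of holomorphic and Maass newforms on $\Gamma_0(q)$, with $q$ squarefree. For integers $k,l\geq0$, put
\begin{equation}\label{eq:defs}
I_{k,l}=\frac{6}{(k+l+3)!}\sum_{r\geq0}\binom kr\binom lr r!\,4^{k+l-r},\qquad
\Phi_k(y)=\frac{2^k\,y^{k+1}}{(k+1)!}\,\mathrm P_k\!\left(\frac1y\right),
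\end{equation}
where $\mathrm P_k$ is the Legendre polynomial. Let $g_1=1$ and $g_k=-1/(k(k-1))$ for $k\geq2$.

\begin{theorem}\label{thm:main}
Assume GRH. Let $R=R(T)\leq\log T$ tend to infinity with $T$. Then
\[
\sum_{\gamma_n\leq T}\ \sum_{|r|\leq R}M_n^2M_{n+r}^2\sim\mathcal C\,T(\log T)^5,
\]
where
\[
\mathcal C=\frac1{\pi^3}\sum_{k,l\geq1}g_kg_l\left(I_{k,l}+3\int_0^1\Phi_k(y)\Phi_l(y)\,dy\right)\approx0.0150 .
\]
Moreover, for each fixed $H>0$,
\[
\int_0^T\Biggl(\sum_{\tau<\gamma_n\leq\tau+H}M_n^2\Biggr)^2d\tau\sim
\int_0^T\left(\int_\tau^{\tau+H}|Z(t)Z'(t)|\,dt\right)^2d\tau\sim\mathcal C\,HT(\log T)^5 .
\]
\end{theorem}

This rests on the following evaluation of sums at the barrier described above. Throughout, $\LL=\log T$, and we define $X(s)$ and $a_k(n)$ by
\[
X(s)=-\frac2\LL\,\frac{\zeta'}{\zeta}(s),\qquad\sum_{n=1}^\infty\frac{a_k(n)}{n^s}=\zeta(s)^2X(s)^k .
\]
Fix a smooth function $\Omega$ with compact support in $(0,\infty)^2$, and write
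\[
\BB(\alpha,\beta)=\sum_{m,n}\alpha(m)\beta(n)\,e(2\sqrt{mn})\,\Omega\left(\frac mT,\frac nT\right),\qquad
\kappa=\frac{e^{-i\pi/4}}{\sqrt2\,\pi^2}\iint\frac{\Omega(x,y)}{(xy)^{1/4}}\,dx\,dy .
\]

\begin{theorem}\label{thm:bilinear}
Assume GRH. For fixed $k,l\geq0$, as $T\to\infty$,
\[
\BB(a_k,a_l)=\left(3\kappa\int_0^1\Phi_k(y)\Phi_l(y)\,dy+o(1)\right)T^{3/2}\LL^3 .
\]
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item As far as we know, Theorem \ref{thm:main} is the first asymptotic formula of order four for the local extrema of $\zeta(s)$. It involves no average over a family of $L$-functions, and no hypothesis beyond GRH.
\item We do not isolate the term $r=0$, so Milinovich's conjecture for $k=2$ remains open. That term also involves sums in which $m$ and $n$ are different powers of $T$, and our method needs $m/n$ to be at most a small power of $\log T$.
\end{enumerate}
\end{remark}

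\section{Overview of the paper}

Section \ref{sec:lemmas} collects estimates for divisor sums and mean values, together with the spectral theory that we need.

Section \ref{sec:bilinear} proves Theorem \ref{thm:bilinear}. We subtract from $a_l$ a combination of coefficients of Eisenstein series, to which Voronoi's formula applies. It remains to show that the difference $b$ does not resonate with $e(2\sqrt{mn})$. The argument is in the spirit of a converse theorem: a resonance would force $b$ to correlate with automorphic forms, and GRH forbids this. Cauchy's inequality and Poisson summation lead to the sums
\[
\sum_{n,n'}b(n)b(n')\,e\left(\frac{n+n'}c\right)e\left(-\frac{2\sqrt{nn'}}c\right)
\]
with $c$ small. The key step is that the single exponential $e((n+n')/c)$ may be replaced by the normalised Kloosterman sum $S(n,n';c)/\phi(c)$. Indeed, their difference involves only pairs of distinct Dirichlet characters, and distinct $L$-functions are rarely large together. (This independence was used in another setting by Bombieri and Hejhal \cite{BH}.) Kuznetsov's formula now applies to the sum over $c$. The Eisenstein series contribute little by the choice of $b$, and we treat the cusp forms by adapting the method of Matom\"aki and Radziwi\l\l\ \cite{MR}.

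Section \ref{sec:main} deduces Theorem \ref{thm:main}. We write a short average of $|ZZ'|$ as the real part of $\chi(1/2-i\tau)$ times a Dirichlet polynomial of length about $T$, where $\zeta(s)=\chi(s)\zeta(1-s)$. Squaring produces a diagonal term, which gives $I_{k,l}$, and a term containing $\chi^2$, which Theorem \ref{thm:bilinear} evaluates. Section \ref{sec:numerics} gives numerical values.

\section{Preliminary Lemmas}\label{sec:lemmas}

We assume GRH from now on, and take $T$ to be large. We write $s=\sigma+it$, and $\|\beta\|$ for the $\ell^2$ norm of a sequence. For a set of primes $\PP$, we let $\omega_\PP(n)$ count the primes of $\PP$ that divide $n$.

\begin{lemma}\label{lem:divisor}
Let $x\geq2$.
\begin{enumerate}
\item We have $0\leq a_k(n)\leq d(n)(\log n/\LL)^k$. If $p\nmid n$, then
\[
a_k(pn)=2a_k(n)+\frac{2k\log p}{\LL}\,a_{k-1}(n).
\]
\item For $h\geq1$ we have $\sum_{n\leq x}d(n)d(n+h)\ll hx(\log x)^2$.
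\item Let $\PP\subset[2,x]$ and $V=\sum_{p\in\PP}1/p$. For $|\theta|\leq2$,
\[
\sum_{n\leq x}d(n)^2e^{\theta\omega_\PP(n)}\ll x(\log x)^3\exp\bigl(4V(e^\theta-1)\bigr).
\]
If $V\geq1$, then $\sum_{n\leq x}d(n)^2(\omega_\PP(n)-4V)^2\ll Vx(\log x)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (1) follows by induction from $2(d\ast\Lambda)(n)=d(n)\log n$, and the identity is immediate from the Dirichlet series. Part (2) is a weak form of the classical upper bound in the additive divisor problem. The first bound in (3) is a case of Shiu's theorem \cite{Shiu}. The second follows from the first with $\theta=\pm V^{-1/2}$, since $y^2\leq e^y+e^{-y}$.
\end{proof}

\begin{lemma}\label{lem:fourth}
Let $\psi_1,\psi_2$ be characters modulo $c\leq\LL$, let $s_1,s_2=\frac12+O(1/\LL)$, and let $|h|\leq T^{1/2}$. Then
\[
\int_{|t|\asymp T}|L(s_1+it,\psi_1)L(s_2+it+ih,\psi_2)|^2\,dt\ll c^2\,T\LL^2K^2,
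\]
where $K=\log(c(2+|h|))$ if $\psi_1\neq\psi_2$, and $K=\log(2+|h|)+\min(\LL,1/|h|)$ if $c=1$.
\end{lemma}

\begin{proof}
Passing between primitive and imprimitive characters costs a factor $O(c^{1/2})$ in all. The approximate functional equation \cite[Section 5.2]{IK} bounds the product of the two $L$-functions by two sums of the shape $\sum\lambda(n)n^{-1/2\mp it}$, cut off at $n\ll cT$ by weights that are smooth in $t/T$. Here $\lambda$ is multiplicative, $\lambda(n)\ll d(n)$ for $n\leq T^2$, and
\[
|\lambda(p)|^2=2+2\,\Re\bigl(\overline{\psi_1}\psi_2(p)p^{-ih}\bigr)+O(\log p/\LL)\qquad(p\leq T^2,\ p\nmid c).
\]
Insert a smooth majorant in $t$, open the square, integrate by parts and use $2|\lambda(m)\lambda(n)|\leq|\lambda(m)|^2+|\lambda(n)|^2$. The mean square of each sum is then
\[
\ll cT\sum_{n\leq T^2}\frac{|\lambda(n)|^2}n\ll cT\exp\Biggl(\sum_{p\leq T^2}\frac{|\lambda(p)|^2}p\Biggr).
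\]
Apart from the primes dividing $c$, the exponential is $O(\LL^2|L(1+1/\LL+ih,\overline{\psi_1}\psi_2)|^2)$, and this $L$-value is $O(K)$.
\end{proof}

Let $\eta_t(n)=\sum_{n_1n_2=n}(n_1/n_2)^{it}$ and $E_u=\eta_{u/\LL}$. Let $\mathcal V$ be the space of finite real linear combinations of the $a_k$ and of the $E_u$ with $u$ real and non-zero, where the coefficients and the numbers $u$ do not depend on $T$. Define a linear map $\alpha\mapsto\Phi_\alpha$ on $\mathcal V$ by sending $a_k$ to $\Phi_k(y)$ and $E_u$ to $\sin(uy)/u$.

\begin{lemma}\label{lem:means}
Fix $U\in C_c^\infty(0,\infty)$ and $\alpha,\beta\in\mathcal V$, and let $N=T^{1+o(1)}$.
\begin{enumerate}
\item We have
\[
\sum_n\alpha(n)\beta(n)U(n/N)=\left(\langle\alpha,\beta\rangle\int U+o(1)\right)\frac{N\LL^3}{\pi^2},
\]
where $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form with
\[
\langle a_k,a_l\rangle=I_{k,l},\qquad\langle\alpha,E_u\rangle=3\int_0^1\Phi_\alpha(y)\,\frac{\sin uy}u\,dy .
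\]
\item Fix a squarefree integer $\ell$. For $|t|\leq T$,
\[
\sum_n\alpha(\ell n)\eta_t(n)U(\ell n/N)=N\LL^3\,m_T(t\LL)+O(N^{2/3}).
\]
Here $m_T(u)\ll(1+|u|)^{-2}$, and $m_T(u)\to C_\ell\langle\alpha,E_u\rangle\int U$ for each fixed $u\neq0$, with $C_\ell$ depending only on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first multiplicative functions $\alpha$ and $\beta$ with Dirichlet series $\prod_i\zeta(s+z_i/\LL)^{e_i}$ and $\prod_j\zeta(s+z_j'/\LL)^{e_j'}$, where the shifts are bounded and the exponents are integers with $\sum e_i=\sum e'_j=2$. The function $E_u$ has this form, while
\[
\zeta(s)^2X(s)^k=(-2)^k\,\partial_{z_1}\cdots\partial_{z_k}\,\zeta(s)^{2-k}\prod_{i\leq k}\zeta(s+z_i/\LL)\Big|_{z_1=\dots=z_k=0}.
\]
Our estimates will be uniform in the shifts, so Cauchy's formula allows us to differentiate them. Comparing Euler products gives
\[
\sum_n\frac{\alpha(\ell n)\beta(n)}{n^s}=\mathcal A(s)\prod_{i,j}\zeta\left(s+\frac{z_i+z'_j}\LL\right)^{e_ie'_j},
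\]
where $\mathcal A$ is analytic and bounded for $\sigma\geq3/5$. For $s=1+O(1/\LL)$, it tends to a limit depending only on $\ell$, which is $1/\zeta(2)$ when $\ell=1$. Apply Mellin inversion and move the contour to $\sigma=3/5$, where the integral is $O(N^{2/3})$. Putting $s=1+z/\LL$ in the residues gives (1), and the limit in (2), with
\[
\langle\alpha,\beta\rangle=\frac6{2\pi i}\oint e^z\prod_{i,j}(z+z_i+z_j')^{-e_ie_j'}\,dz
\]
taken around a large circle. The same contour shift works for $\beta=\eta_t$, uniformly for $|t|\leq T$. When $|t|\LL$ is large, we take the residues on circles of radius $\asymp1/\LL$ about $1\pm it$. They are $O(N\LL/t^2)$, where for $|t|\geq1$ we use the rapid decay of the Mellin transform of $U$. This gives the bound for $m_T$.

It remains to compute the form. For $\langle a_k,a_l\rangle$ we may ignore the square of each shift, and the product becomes
\[
z^{-4}\exp\Biggl(-\frac2z\sum_iz_i-\frac2z\sum_jz'_j+\frac1{z^2}\sum_{i,j}z_iz'_j\Biggr).
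\]
Differentiating gives $I_{k,l}$. Next, by partial fractions,
\[
\langle E_v,E_u\rangle=\frac6{4uv}\left(\frac{\sin(u-v)}{u-v}-\frac{\sin(u+v)}{u+v}\right)=3\int_0^1\frac{\sin vy}v\,\frac{\sin uy}u\,dy .
\]
Finally,
\[
\langle a_k,E_u\rangle=\frac6{2\pi i}\oint\frac{(4z)^ke^z}{(z^2+u^2)^{k+2}}\,dz .
\]
The convolution theorem for Laplace transforms and one integration by parts give
\[
\frac1{2\pi i}\oint\frac{e^{xz}\,dz}{(z^2+u^2)^{k+2}}=\frac1{2^{2k+1}k!\,(k+1)!}\int_0^xy(x^2-y^2)^k\,\frac{\sin uy}u\,dy .
\]
Differentiate $k$ times at $x=1$, using Rodrigues' formula $\partial_x^k(x^2-y^2)^k=2^kk!\,y^k\mathrm P_k(x/y)$, to complete the proof.
\end{proof}

Now fix a squarefree integer $q$. We let $f$ run over the spectrum of $\Gamma_0(q)$. This consists of orthonormal bases of holomorphic and Maass cusp forms, chosen to be Hecke eigenforms away from $q$, and of the Eisenstein series $E_{\mathfrak a}(z,\frac12+it_f)$. The measure $df$ is counting measure on the cusp forms and $dt_f/4\pi$ at each cusp $\mathfrak a$. We write the $n$th term of the Fourier expansion, for $n\geq1$, as
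\[
\rho_f(n)\,\frac{(4\pi n)^{(k_f-1)/2}}{\sqrt{\Gamma(k_f)}}\,e(nz)\qquad\text{or}\qquad\rho_f(n)\sqrt{y\cosh\pi t_f}\,K_{it_f}(2\pi ny)\,e(nx),
\]
according as $f$ is holomorphic of weight $k_f$ or has eigenvalue $\frac14+t_f^2$. We put $\nu_f=k_f-1$ or $\nu_f=2it_f$ respectively, and we write
\[
\widehat\beta(f)=\sum_n\beta(n)\rho_f(n).
\]
For a prime $p\nmid q$ we have
\begin{equation}\label{eq:Hecke}
\lambda_f(p)\rho_f(n)=\rho_f(pn)+\rho_f(n/p),
\end{equation}
where the last term is zero if $p\nmid n$. The Eisenstein series are combinations of dilates of the series of level one \cite[Section 3]{CI}, and so for these
\begin{equation}\label{eq:Eis}
\rho_f(n)=\frac1{\zeta(1+2it_f)}\sum_{\ell\mid(q,n)}C_{f,\ell}\,\eta_{t_f}(n/\ell),\qquad C_{f,\ell}\ll_q1 .
\end{equation}

\begin{lemma}\label{lem:Kuz}
Let $\varphi(x)=x^{1/2}e^{-ix}V(x/T)$, where $V$ is smooth and supported in a fixed compact subset of $(0,\infty)$. Then
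\[
\sum_{q\mid c}\frac{S(n,n';c)}c\,\varphi\left(\frac{4\pi\sqrt{nn'}}c\right)=\int\overline{\rho_f(n)}\rho_f(n')\,\check\varphi(f)\,df,
\]
where $\check\varphi(f)\ll_q(1+|\nu_f|^2/T)^{-2}\max_{r\leq6}\sup|V^{(r)}|$.
\end{lemma}

\begin{proof}
The identity is Kuznetsov's formula \cite[Theorem 1]{DI}. In it, $\check\varphi(f)=\int\varphi(x)\mathcal J_f(x)\,dx/x$, where $\mathcal J_f$ is an absolute constant times $i^{k_f}J_{k_f-1}$ or $(J_{2it_f}-J_{-2it_f})/\sinh\pi t_f$. For $x\geq1$ we have $\mathcal J_f(x)\ll x^{-1/2}$, except when $k_f>x/2$, in which case $\mathcal J_f(x)\ll1$. Hence $\check\varphi(f)\ll(1+|\nu_f|^2/T)^{1/2}\sup|V|$.

The operator $\mathcal D=(x\,d/dx)^2+x^2$ is symmetric for the measure $dx/x$, and $\mathcal D\mathcal J_f=\nu_f^2\mathcal J_f$. In $\mathcal D\varphi$ the terms $\pm x^2\varphi$ cancel, so $T^{-1}\mathcal D\varphi$ has the same form as $\varphi$, with a weight involving $V$, $V'$ and $V''$. When $|\nu_f|^2>T$, we apply $\mathcal D$ three times before using the bound above.
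\end{proof}

The spectral large sieve of Deshouillers and Iwaniec \cite{DI} loses a factor $N^\varepsilon$. We cannot afford even a logarithm, so we include a proof of the following form of it.

\begin{lemma}\label{lem:sieve}
If $R_0,N\geq1$ and $\beta$ is supported on $[1,N]$, then
\[
\int_{|\nu_f|\leq R_0}|\widehat\beta(f)|^2\,df\ll(R_0^2+N)\|\beta\|^2 .
\]
\end{lemma}

\begin{proof}
We use the Kirillov model, as in \cite{CPS}. On $G=\mathrm{PSL}_2(\mathbb R)$ take the coordinates
\[
g=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix},
\]
in which Haar measure is a multiple of $dx\,dy\,dz/y^2$. The representation generated by $f$ is realised unitarily on $L^2(\mathbb R^\times,dy/|y|)$, or on $L^2((0,\infty),dy/y)$ if $f$ is holomorphic. Each $W\in C_c^\infty(0,\infty)$ is a smooth vector. Write $W_z$ for its translate by the third matrix. The generator of this one-parameter group acts on $W$ as
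\[
-\frac1{2\pi i}\left(y\frac{d^2}{dy^2}+\frac{1-\nu_f^2}{4y}\right).
\]
For $n\geq1$, the automorphic function $f_W$ corresponding to $W$ has $n$th Fourier term $C\rho_f(n)n^{-1/2}W_z(ny)e(nx)$. The constant $C>0$ depends only on whether $f$ is holomorphic, because in our normalisation the Kirillov function of $f$ itself has squared norm $1/4\pi$ or $\pi/4$.

Fix a real smooth function $W^*$ of norm one supported on $[1,2]$. Take $W(y)=W^*(y/Y)$, where $Y=C_0(R_0^2+N)$ and $C_0$ is a large constant. For $0\leq z\leq1$ and $|\nu_f|\leq R_0$, the norm of $W_z-W$ is $O(R_0^2/Y)$, and so $\Re\int W_zW\,dy/y\geq\frac12$. Put
\[
\Psi(g)=\sum_n\overline{\beta(n)}\,n^{1/2}\,y\,W(ny)\,e(nx)\qquad(0\leq x<1,\ 0\leq z\leq1).
\]
On the support of $\Psi$, the point $g\cdot i$ has imaginary part at least $C_0/2>1$. The support therefore injects into $\Gamma_0(q)\backslash G$, and we regard $\Psi$ as a function there. Its squared norm is $O(Y\|\beta\|^2)$, and its inner product with $f_W$ is a constant multiple of $\widehat\beta(f)\int_0^1\int W_zW\,(dy/y)\,dz$. The lemma follows from Bessel's inequality.
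\end{proof}

\section{Proof of Theorem \ref{thm:bilinear}}\label{sec:bilinear}

\subsection{Setting up the proof}

Fix $\varepsilon,\delta\in(0,1/10)$. In this section implied constants may depend on $k$, $l$ and $\Omega$. A subscript $\varepsilon$ allows them to depend also on $\varepsilon$. A subscript $\ast$ allows them to depend on everything except $T$, as may the rate in any term $o(\cdot)$.

We begin by replacing $X^k$ by a function that is bounded on a half-plane. Put $F_k(X)=X^k(1-\delta X)^{-k}$, and let $\tilde a_k(n)$ be the coefficients of $\zeta(s)^2F_k(X(s))$. Expanding $F_k$ as a power series and using Lemma \ref{lem:divisor}(1), we find that
\begin{equation}\label{eq:damp}
\tilde a_k(n)=a_k(n)+O(\delta\,d(n))\qquad(n\leq T^2).
\end{equation}
The functions $\sin uy$ span a dense subspace of $L^2[0,1]$. We may therefore choose a finite real combination $E$ of the $E_u$ with
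\begin{equation}\label{eq:E}
\int_0^1(\Phi_l-\Phi_E)^2\,dy\leq\delta^2 .
\end{equation}
Put $a=\tilde a_k$ and $b=\tilde a_l-E$. For $n\leq T^2$ we have $a(n)\ll d(n)$ and $b(n)\ll_\ast d(n)$. Since $\langle E,E\rangle=3\int\Phi_E^2\ll1$, Lemma \ref{lem:means} also gives, for $N=T^{1+o(1)}$ and $T$ large,
\begin{equation}\label{eq:l2}
\sum_{n\asymp N}\bigl(b(n)^2+E(n)^2\bigr)\ll N\LL^3,
\end{equation}
with a constant independent of $\delta$. Most of this section is devoted to showing that
\begin{equation}\label{eq:goal}
\limsup_{T\to\infty}\frac{|\BB(a,b)|^2}{T^3\LL^6}=O(\varepsilon)+O_\varepsilon(\delta^2).
\end{equation}

For a character $\psi$ modulo $c$, let $G_\psi(n)=\sum_{r\bmod c}\overline\psi(r)e(rn/c)$.

\begin{lemma}\label{lem:twist}
Let $\alpha=E_u$, or let $\alpha=\tilde a_k$ and $u=0$. If $c\leq\LL$, then $\sum\alpha(n)G_\psi(n)n^{-s}$ continues analytically to the region $\frac12<\sigma\leq2$, $|t|\asymp T$, where it is
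\[
\ll_\ast c^2\sum_\pm|L(s\pm iu/\LL,\psi)|^2 .
\]
\end{lemma}

\begin{proof}
Write $n=n_1n_2$, where $n_1$ is composed of primes dividing $c$ and $(n_2,c)=1$. Then $G_\psi(n)=G_\psi(n_1)\psi(n_2)$. Also $|G_\psi(n_1)|\leq c$ and $\sum d(n_1)n_1^{-1/2}\ll c$. This proves the lemma for the multiplicative function $E_u$.

For $\tilde a_k$, split $X=X_1+X_2$, where $X_1$ contains the powers of the primes dividing $c$, and expand $F_k$ in a Taylor series about $X_2$. Since $X_1(1/2)\ll\LL^{-1}\log2c$, our series equals
\[
L(s,\psi)^2\sum_{r\geq0}\frac{F_k^{(r)}(X_\psi(s))}{r!}\,C_r(s),\qquad X_\psi(s)=-\frac2\LL\frac{L'}L(s,\psi),
\]
where $C_r(s)$ is a Dirichlet series in $n_1$ which is $O(c^22^{-r})$ for $\sigma\geq\frac12$. By GRH and the Hadamard product,
\[
-\Re\,\frac{L'}L(s,\psi)\leq\frac12\log(c|t|)+O(\log2c)
\]
in our region, so $\Re\,X_\psi\leq2$ there. As $F_k$ is bounded on $\Re\,X\leq3$, Cauchy's estimate gives $F_k^{(r)}(X_\psi)/r!\ll_\ast1$, uniformly in $r$. The lemma follows.
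\end{proof}

We shall apply this through Mellin inversion. Suppose that $1\leq M,N\leq T^2$ and $|Y|\asymp T$, and let $D_\alpha$ and $D_\beta$ be the Dirichlet series of two sequences. Then
\begin{multline}\label{eq:Mellin}
\sum_{m,n}\alpha(m)\beta(n)\,e\left(Y\sqrt{\frac{mn}{MN}}\right)\Omega\left(\frac mM,\frac nN\right)\\
=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}D_\alpha(s_1)D_\beta(s_2)M^{s_1}N^{s_2}\mathcal K(s_1,s_2)\,ds_1\,ds_2,
\end{multline}
where
\[
\mathcal K(s_1,s_2)=2\iint e(Yr)\,\Omega(rv,r/v)\,r^{s_1+s_2-1}v^{s_1-s_2-1}\,dr\,dv .
\]
Put $h=t_2-t_1$. Integration by parts shows that $\mathcal K\ll_A(T+|t_1|+|t_2|)^{-A}$, unless $|t_1|\asymp T$ and $|h|\leq T^{1/2}$. In that range, integration by parts in $v$ and the second derivative test in $r$ give
\begin{equation}\label{eq:K}
\mathcal K(s_1,s_2)\ll_AT^{-1/2}(1+|h|)^{-A}.
\end{equation}
For the series in Lemma \ref{lem:twist}, we may therefore restrict \eqref{eq:Mellin} to this range and move both lines to $\sigma=\frac12+1/\LL$, with a negligible error.

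For arbitrary sequences, we may instead discard the terms outside the support of $\Omega$ and integrate on $\sigma=\frac12$. The mean value theorem for Dirichlet polynomials then gives
\begin{equation}\label{eq:trivial}
|\BB(\alpha,\beta)|^2\ll T\sum_{m\asymp T}|\alpha(m)|^2\sum_{n\asymp T}|\beta(n)|^2 .
\end{equation}

\subsection{Initial manipulations of the bilinear sum}

Put
\[
J=\exp\bigl(\sqrt{\log\LL}\bigr),\qquad M=T/J,\qquad N=TJ,
\]
and let $\BB_J$ be the sum $\BB(a,b)$ with the weight changed to $\Omega(m/M,n/N)$. In \eqref{eq:Mellin} this multiplies the integrand by $J^{ih}=1+O(|h|\log J)$. By \eqref{eq:K} and Lemmas \ref{lem:twist} and \ref{lem:fourth} with $c=1$,
\begin{equation}\label{eq:unbalance}
\BB(a,b)-\BB_J\ll_\ast T^{3/2}\LL^2\log J\,\log\LL=o(T^{3/2}\LL^3).
\end{equation}

Define
\[
B(y)=\sum_nb(n)\,e(2\sqrt{yn})\,\Omega\left(\frac yM,\frac nN\right),\qquad r(c)=\int_0^\infty|B(y)|^2e(-cy)\,dy .
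\]
Cauchy's inequality in $m$ and Poisson summation give $|\BB_J|^2\ll M\LL^3\sum_{c\in\mathbb Z}r(c)$. Opening the square and integrating by parts, we have
\begin{equation}\label{eq:r0}
|r(c)|\leq r(0)\ll M\sum_{n,n'\asymp N}\frac{|b(n)b(n')|}{(1+|n-n'|/J)^3}\ll T^2\LL^3 .
\end{equation}
Here the diagonal is bounded by \eqref{eq:l2}, and the other terms give $O_\ast(T^2J^2\LL^2)$ by Lemma \ref{lem:divisor}(2). Integration by parts also shows that the terms with $|c|>C_1J$ are negligible, for a constant $C_1\geq1$ depending on $\Omega$. Choose a smooth function $w_0$ with $0\leq w_0\leq1$, which equals $1$ on $[\varepsilon,C_1]$ and is supported on $[\varepsilon/2,2C_1]$. As $r(-c)=\overline{r(c)}$, we obtain
\begin{equation}\label{eq:afterCS}
\frac{|\BB_J|^2}{T^3\LL^6}\ll\varepsilon+\frac1{JT^2\LL^3}\left|\sum_cw_0(c/J)r(c)\right| .
\end{equation}

In $r(c)$, substitute $y=Mv^2$ and complete the square. This gives
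\begin{equation}\label{eq:rc}
w_0(c/J)r(c)=\frac M{\sqrt T}\sum_{n,n'}b(n)b(n')\,e\left(\frac{n+n'}c\right)e\left(-\frac{2\sqrt{nn'}}c\right)\Theta\left(\frac nN,\frac{n'}N,\frac cJ\right),
\end{equation}
where, with $v_0=(\sqrt x-\sqrt{x'})/z$,
\[
\Theta(x,x',z)=w_0(z)\sqrt T\int_0^\infty2v\,\Omega(v^2,x)\overline{\Omega(v^2,x')}\,e\bigl(-Tz(v-v_0)^2\bigr)\,dv .
\]
By Parseval's formula, $\Theta$ is $w_0(z)e^{-i\pi/4}(2z)^{-1/2}$ times the integral of $e(v_0\xi+\xi^2/4Tz)$ against the Fourier transform of the amplitude. Hence each derivative of $\Theta$ is $O_\varepsilon(1)$. Its support lies in a compact subset of $(0,\infty)^3$ that does not depend on $T$.

\subsection{Completing the exponential to a Kloosterman sum}

Let $r^*(c)$ be the right-hand side of \eqref{eq:rc} with $e((n+n')/c)$ replaced by $S(n,n';c)/\phi(c)$.

\begin{lemma}\label{lem:complete}
Uniformly in $c$, we have $w_0(c/J)r(c)=r^*(c)+o(T^2\LL^3)$.
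\end{lemma}

\begin{proof}
We may suppose that $\varepsilon J/2\leq c\leq2C_1J$. By orthogonality,
\[
e\left(\frac nc\right)=\frac1{\phi(c)}\sum_\psi G_\psi(n),\qquad S(n,n';c)=\frac1{\phi(c)}\sum_\psi G_\psi(n)G_\psi(n')
\]
for all $n$ and $n'$. Therefore
\[
e\left(\frac{n+n'}c\right)-\frac{S(n,n';c)}{\phi(c)}=\frac1{\phi(c)^2}\sum_{\psi_1\neq\psi_2}G_{\psi_1}(n)G_{\psi_2}(n').
\]
For each pair $\psi_1\neq\psi_2$, apply \eqref{eq:Mellin} with both lengths equal to $N$, with $Y=-2N/c$, and with the weight $\Theta(\cdot,\cdot,c/J)$. By \eqref{eq:K} and Lemmas \ref{lem:twist} and \ref{lem:fourth}, the sum over $n$ and $n'$ is $O_\ast(c^7NT^{1/2}\LL^2)$. The difference in the lemma is thus $O_\ast(J^7T^2\LL^2)$, which suffices since $J=\LL^{o(1)}$.
\end{proof}

\begin{remark}
This step saves a single logarithm and loses a power of $c$. It is the reason that $m$ and $n$ must have almost the same size in Theorem \ref{thm:bilinear}.
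\end{remark}

By \eqref{eq:r0} and the lemma, $r^*(c)\ll T^2\LL^3$. Using $c/\phi(c)=\sum_{q\mid c}\mu^2(q)/\phi(q)$, we deduce that
\begin{equation}\label{eq:levels}
\sum_cr^*(c)=\sum_{q\leq1/\varepsilon}\frac{\mu^2(q)}{\phi(q)}\,\Sigma_q+O(\varepsilon JT^2\LL^3),\qquad\Sigma_q=\sum_{q\mid c}\frac{\phi(c)}c\,r^*(c).
\end{equation}

Fix a real function $U_0\in C_c^\infty(0,\infty)$ which equals $1$ on the support of $\Omega$ in its second variable, and put $U_\xi(x)=U_0(x)x^{i\xi}$. Regard $\Theta$ as a function of $x$, $x'$ and $v=4\pi\sqrt{xx'}/z$. Mellin inversion in $x$ and $x'$ gives
\[
\Theta=v^{1/2}\iint U_\xi(x)U_{\xi'}(x')V_{\xi,\xi'}(v)\,d\xi\,d\xi',
\]
where each derivative of $V_{\xi,\xi'}$ is $O_\varepsilon((1+|\xi|)^{-2}(1+|\xi'|)^{-2})$. In \eqref{eq:rc} we have $Tv=4\pi\sqrt{nn'}/c$, so Lemma \ref{lem:Kuz} applies. Writing $\beta_\xi(n)=b(n)U_\xi(n/N)$, and noting that $M/T=JT^2/N^2$, we find that
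\begin{equation}\label{eq:spectral}
\frac{\Sigma_q}{JT^2\LL^3}\ll_\varepsilon\int_{-\infty}^\infty\frac1{(1+|\xi|)^2}\int\frac{|\widehat{\beta_\xi}(f)|^2}{N^2\LL^3}\left(1+\frac{|\nu_f|^2}T\right)^{-2}df\,d\xi .
\end{equation}
Put $R_0^2=TJ^{1/2}=NJ^{-1/2}$. By Lemma \ref{lem:sieve} and \eqref{eq:l2}, the inner integral is $O(1)$ uniformly in $\xi$, and the range $|\nu_f|>R_0$ contributes $O(1/J)$ to it. In view of \eqref{eq:unbalance}, \eqref{eq:afterCS}, Lemma \ref{lem:complete}, \eqref{eq:levels}, \eqref{eq:spectral} and Fatou's lemma, the estimate \eqref{eq:goal} will follow from the next two lemmas.

\subsection{Bounding the spectral terms}

Fix $q$ and $\xi$, and write $U=U_\xi$ and $\beta=\beta_\xi$.

\begin{lemma}\label{lem:Eis}
The integral of $|\widehat\beta(f)|^2$ over the Eisenstein series with $|\nu_f|\leq R_0$ is at most $(O_q(\delta^2)+o(1))N^2\LL^3$, where the implied constant does not depend on $\xi$.
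\end{lemma}

\begin{proof}
By \eqref{eq:damp} and Lemma \ref{lem:sieve}, we may replace $b$ by $\alpha=a_l-E\in\mathcal V$. Insert \eqref{eq:Eis} and apply Lemma \ref{lem:means}(2), using $1/\zeta(1+2it)\ll\min(|t|,\LL)$. The error terms contribute $O_\ast(R_0N^{4/3}\LL^2)=o(N^2)$. In the main terms put $t=u/\LL$. By dominated convergence, they contribute
\[
\ll_qN^2\LL^3\left(\int_{-\infty}^\infty u^2\langle\alpha,E_u\rangle^2\,du+o(1)\right).
\]
By Plancherel's theorem the last integral is $9\pi\int_0^1\Phi_\alpha^2$, which is $O(\delta^2)$ by \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:cusp}
The sum of $|\widehat\beta(f)|^2$ over the cusp forms with $|\nu_f|\leq R_0$ is $o(N^2\LL^3)$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on the fixed parameters. Let $\mathcal F$ be the set of these cusp forms, and for $\mathcal E\subset\mathcal F$ let $\|\cdot\|_{\mathcal E}$ be the $\ell^2$ norm over $\mathcal E$. Following \cite{MR}, we extract a prime factor from one of two ranges,
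\[
\PP_1=\bigl\{p:(\log\LL)^{100}\leq p\leq J^{1/2}\bigr\},\qquad\PP_2=\bigl\{p:\LL^{20}\leq p\leq\exp((\log\LL)^2)\bigr\}.
\]
Let $\PP$ be either set. In both cases $V=\sum_{p\in\PP}1/p$ tends to infinity. Divide the range into $O((\log\LL)^3)$ blocks $I=\PP\cap[P_I,(1+1/\log\LL)P_I)$, and define
\begin{gather*}
\beta_I(n)=b(n)U(P_In/N),\qquad D_I(f)=\sum_{p\in I}\lambda_f(p),\\
A_I\gamma(n)=\sum_{p\in I,\ p\mid n}\gamma(n/p),\qquad A_I^*\gamma(n)=\sum_{p\in I}\gamma(pn).
\end{gather*}
By \eqref{eq:Hecke}, multiplying $\widehat\gamma$ by $D_I$ corresponds to applying $A_I+A_I^*$ to $\gamma$.

Suppose that $n\ll N$ and that $p\in\PP$ divides $n$ exactly once. Then $b(n)=2b(n/p)+O(d(n)\log p/\LL)$, by Lemma \ref{lem:divisor}(1) and the definition of $E_u$. Hence
\[
\frac1{2V}\sum_IA_I\beta_I(n)=\frac{\omega_\PP(n)}{4V}\bigl(\beta(n)+o(d(n))\bigr)+O\Biggl(\frac{d(n)}V\sum_{p^2\mid n}1\Biggr).
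\]
The left-hand side is supported on $n\ll N$, and by Lemma \ref{lem:divisor}(3) it differs from $\beta$ by $o(N^{1/2}\LL^{3/2})$ in norm. Also, applying Lemma \ref{lem:sieve} for each $p$ separately,
\[
\frac1V\sum_I\|\widehat{A_I^*\beta_I}\|_{\mathcal F}\ll\frac1V\sum_{p\in\PP}\left(R_0+\frac{N^{1/2}}p\right)\frac{N^{1/2}\LL^{3/2}}p=o(N\LL^{3/2}).
\]
A further application of Lemma \ref{lem:sieve} shows that, for every $\mathcal E\subset\mathcal F$,
\begin{equation}\label{eq:factor}
\|\widehat\beta\|_{\mathcal E}\leq\sum_I\|D_I\widehat{\beta_I}\|_{\mathcal E}+o(N\LL^{3/2}).
\end{equation}

For a block $I\subset\PP_1$, let $\mathcal E_I$ be the set of $f\in\mathcal F$ with $|D_I(f)|>P_I^{9/10}$. On the forms that lie in no $\mathcal E_I$, we use \eqref{eq:factor} with $\PP=\PP_1$. Since $R_0^2\leq N/P_I$, Lemma \ref{lem:sieve} gives $\|\widehat{\beta_I}\|_{\mathcal F}\ll N\LL^{3/2}/P_I$. The sum in \eqref{eq:factor} is therefore
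\[
\ll N\LL^{3/2}\sum_IP_I^{-1/10}\ll N\LL^{3/2}(\log\LL)^{-9}.
\]

On the union of the $\mathcal E_I$, we use \eqref{eq:factor} with $\PP=\PP_2$. As there are only $O((\log\LL)^3)$ blocks, it is enough to show that
\begin{equation}\label{eq:bad}
\|D_{I'}\widehat{\beta_{I'}}\|_{\mathcal E_I}^2\ll N^2\qquad(I\subset\PP_1,\ I'\subset\PP_2).
\end{equation}
Write $P=P_I$ and $Q=P_{I'}$. By GRH and the explicit formula, with the bound of Kim and Sarnak \cite{Kim} for the prime powers,
\[
D_{I'}(f)\ll Q^{1/2}\LL^2+Q^{39/64}\ll Q^{2/3}.
\]
Let $j=\lfloor\log Q/\log2P\rfloor$. If $\gamma$ is supported on integers with $\omega_I(n)\leq r$, then Cauchy's inequality bounds both $\|A_I\gamma\|^2$ and $\|A_I^*\gamma\|^2$ by $(r+1)P\|\gamma\|^2$. Iterating,
\[
\|(A_I+A_I^*)^j\gamma\|^2\leq\bigl(4(r+j)P\bigr)^j\|\gamma\|^2\leq(4jP)^je^r\|\gamma\|^2 .
\]
Splitting $\beta_{I'}$ according to the value of $\omega_I(n)$ and using Lemma \ref{lem:divisor}(3), we obtain
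\[
\|(A_I+A_I^*)^j\beta_{I'}\|^2\ll(4jP)^j\sum_ne^{2\omega_I(n)}|\beta_{I'}(n)|^2\ll(4jP)^j\,\frac{N\LL^3}Q .
\]
This sequence is supported on $n\ll(2P)^jN/Q\leq N$. So by Lemma \ref{lem:sieve},
\[
\|\widehat{\beta_{I'}}\|_{\mathcal E_I}^2\leq P^{-9j/5}\|D_I^j\widehat{\beta_{I'}}\|_{\mathcal F}^2\ll\bigl(4jP^{-4/5}\bigr)^j\,\frac{N^2\LL^3}Q .
\]
Now $4j\leq4(\log\LL)^2\leq P^{1/20}$ and $P^j=Q^{1-o(1)}$, so the first factor on the right is at most $Q^{-2/3}$. The left-hand side of \eqref{eq:bad} is thus $O(N^2\LL^3Q^{-1/3})$. Since $Q\geq\LL^{20}$, this proves \eqref{eq:bad} and the lemma.
\end{proof}

This completes the proof of \eqref{eq:goal}.

\subsection{Calculating the main term}

Voronoi's formula \cite[Section 4.5]{IK} states that, for $F\in C_c^\infty(0,\infty)$,
\[
\sum_n\eta_t(n)F(n)=\sum_\pm\zeta(1\pm2it)\int F(y)y^{\pm it}\,dy+\sum_{r\geq1}\eta_t(r)\int F(y)\,\mathcal Y_t(4\pi\sqrt{ry})\,dy,
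\]
where $\mathcal Y_t=\pi i(J_{2it}-J_{-2it})/\sinh\pi t+4\cosh(\pi t)K_{2it}$. Uniformly for bounded $t$, the leading term in Hankel's expansion of $\mathcal Y_t(4\pi\sqrt{ry})$ is
\[
\sqrt2\,(ry)^{-1/4}\cos\bigl(4\pi\sqrt{ry}+\pi/4\bigr).
\]
Take $t=u/\LL$ and $F(y)=e(2\sqrt{my})\Omega(m/T,y/T)$. Integration by parts shows that the first two integrals are negligible, and that the $r$th integral in the sum is $O(T^{1/2}(1+|r-m|)^{-3})$. For $r=m$ it equals
\[
\frac{e^{-i\pi/4}}{\sqrt2}\int\Omega\left(\frac mT,\frac yT\right)\frac{dy}{(my)^{1/4}}+O(T^{-1/2}).
\]
Multiply by $a_k(m)$ and sum over $m$. The terms $r\neq m$ give $O(T^{3/2}\LL^2)$ by Lemma \ref{lem:divisor}(2), and Lemma \ref{lem:means}(1) evaluates the terms $r=m$. By linearity,
\[
\BB(a_k,E)=\bigl(\kappa\langle a_k,E\rangle+o(1)\bigr)T^{3/2}\LL^3,
\]
and $\langle a_k,E\rangle=3\int\Phi_k\Phi_E=3\int\Phi_k\Phi_l+O(\delta)$ by \eqref{eq:E}.

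Finally, \eqref{eq:damp}, \eqref{eq:l2} and \eqref{eq:trivial} give
\[
\BB(a_k,a_l)=\BB(a_k,E)+\BB(a,b)+O(\delta\,T^{3/2}\LL^3).
\]
We insert \eqref{eq:goal}, and let first $\delta$ and then $\varepsilon$ tend to zero. This proves Theorem \ref{thm:bilinear}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Setting up the proof}

Write $\varrho(t)=|Z(t)Z'(t)|$. Under the Riemann Hypothesis, $Z'$ has exactly one zero between two consecutive large distinct zeros of $Z$; see \cite{CG}. So, for all large $n$,
\begin{equation}\label{eq:Mn}
M_n^2=\int_{\gamma_n}^{\gamma_{n+1}}\varrho(t)\,dt .
\end{equation}
Fix real functions $V,W\in C_c^\infty(0,\infty)$ with $V\geq0$, $W(y)=W(1/y)$ and $\int W(y)^2\,dy/y=1/2\pi$. Put $w(h)=\int W(y)y^{ih}\,dy/y$. This function is entire, even, real on the real line and rapidly decreasing in horizontal strips, and $\int w^2=1$. We shall first evaluate the mean square of
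\[
S(\tau)=\int_{-\infty}^\infty\varrho(t)\,w(t-\tau)\,dt .
\]

\begin{lemma}\label{lem:S}
For $\tau\asymp T$ and $x=\tau/2\pi$,
\[
S(\tau)=2\log x\ \Re\sum_{1\leq k\leq2\LL}g_k\left(\frac\LL{\log x}\right)^kS_k(\tau)+O(1),
\]
where
\[
S_k(\tau)=\chi\left(\tfrac12-i\tau\right)\sum_n\frac{a_k(n)}{n^{1/2+i\tau}}\,W\left(\frac nx\right).
\]
\end{lemma}

\begin{proof}
As in \cite{CG,HLP}, let $Z_1=\zeta'-\frac12(\chi'/\chi)\zeta$, and put $F=Z_1/\zeta$. On the critical line, $F=-iZ'/Z$. For $\frac12<\sigma\leq2$ and $t$ large, the Hadamard product and Stirling's formula give
\[
\Re\,F(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}+O\left(\frac{\sigma-\frac12}t\right)>0 .
\]
Put $\ell=\frac12\log x$. Taking the principal branch of the logarithm, the function
\[
\mathcal H(s)=-\chi(1-s)\zeta(s)^2F(s)\log\bigl(F(s)/\ell\bigr)
\]
is analytic in this region and continuous up to the critical line. It has polynomial growth, because $|\log y|\leq y+1/y$ for $y>0$. Since $F$ is purely imaginary on the line,
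\[
\Re\,\mathcal H\left(\tfrac12+it\right)=\frac\pi2\,Z(t)^2\,|F|=\frac\pi2\,\varrho(t).
\]

Restrict the integral defining $S(\tau)$ to $|t-\tau|\leq T^{1/100}$, insert this identity, and move the contour to $\sigma=9/8$. The decay of $w$ makes the errors negligible. On the new line, Stirling's formula gives
\[
\chi(1-s)=\chi\left(\tfrac12-i\tau\right)x^{s-1/2-i\tau}\bigl(1+O(T^{-9/10})\bigr),\qquad\frac{F(s)}\ell=1-Y+O(T^{-9/10}),
\]
where $Y=\LL X(s)/\log x=O(1/\LL)$. As $\chi(1-s)\ll T^{5/8}$, the error terms contribute $O(1)$. We now use
\[
-(1-Y)\log(1-Y)=\sum_{k\geq1}g_kY^k,
\]
extend the integral to the whole line, and integrate the Dirichlet series term by term. The lemma follows, since $\int w(h)(x/n)^{ih}\,dh=2\pi W(n/x)$, and $a_k(n)=0$ when $2^k>n$.
\end{proof}

\begin{remark}
In \cite{CG,HLP} the extrema are counted as residues of $Z_1'/Z_1$. We have used instead the fact that $Z_1/\zeta$ maps into a half-plane. The same property underlies the Cauchy laws of Aizenman and Warzel \cite{AW}.
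\end{remark}

\subsection{Calculating the main terms}

For $m,n\asymp T$, integration by parts gives
\[
\int\left(\frac nm\right)^{i\tau}W\left(\frac mx\right)W\left(\frac nx\right)V\left(\frac\tau T\right)d\tau\ll\frac T{(1+|m-n|)^3}.
\]
Also $a_k(n)\ll d(n)$ for $n\asymp T$, uniformly for $k\leq2\LL$. So in $\int S_k\overline{S_l}\,V(\tau/T)\,d\tau$ the off-diagonal terms are $O(T\LL^2)$ by Lemma \ref{lem:divisor}(2), and the whole integral is $O(T\LL^3)$, uniformly in $k$ and $l$. For fixed $k$ and $l$, Lemma \ref{lem:means}(1) evaluates the diagonal, and
\begin{equation}\label{eq:diag}
\int S_k(\tau)\overline{S_l(\tau)}\,V(\tau/T)\,d\tau=\left(I_{k,l}\int V+o(1)\right)\frac{T\LL^3}{2\pi^3}.
\end{equation}

For the product without a conjugate, we use
\[
\chi\left(\tfrac12-i\tau\right)^2=-i\exp\left(2i\tau\log\frac\tau{2\pi e}\right)+O(1/\tau).
\]
The term $(m,n)$ has a stationary point at $\tau=2\pi\sqrt{mn}$, and its integral is
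\[
\pi\sqrt2\,e^{-i\pi/4}(mn)^{1/4}\,e(-2\sqrt{mn})\,W\bigl(\sqrt{m/n}\bigr)^2\,V\bigl(2\pi\sqrt{mn}/T\bigr)+O(1).
\]
Multiplying by $a_k(m)a_l(n)/\sqrt{mn}$ and summing gives
\[
\int S_k(\tau)S_l(\tau)\,V(\tau/T)\,d\tau=\pi\sqrt2\,e^{-i\pi/4}\,T^{-1/2}\,\overline{\BB(a_k,a_l)}+O(T\LL^2),
\]
with the weight $\Omega(y,y')=(yy')^{-1/4}W(\sqrt{y/y'})^2V(2\pi\sqrt{yy'})$. For this weight, the double integral in $\kappa$ equals $(2\pi^2)^{-1}\int V$. So Theorem \ref{thm:bilinear} gives
\begin{equation}\label{eq:cross}
\int S_k(\tau)S_l(\tau)\,V(\tau/T)\,d\tau=\left(3\int_0^1\Phi_k\Phi_l\,dy\int V+o(1)\right)\frac{T\LL^3}{2\pi^3}.
\end{equation}

In Lemma \ref{lem:S}, the factor $(\LL/\log x)^k$ is bounded, and it tends to $1$ for fixed $k$. By Minkowski's inequality, the terms $k>K$ contribute $O(K^{-1}T^{1/2}\LL^{5/2})$ to the $L^2$ norm of $S$. For the other terms we use $2(\Re\,z)^2=|z|^2+\Re\,z^2$ together with \eqref{eq:diag} and \eqref{eq:cross}. Letting $T\to\infty$ and then $K\to\infty$, we conclude that
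\begin{equation}\label{eq:smooth}
\int S(\tau)^2\,V(\tau/T)\,d\tau=\left(\mathcal C\int V+o(1)\right)T\LL^5 .
\end{equation}

\subsection{Returning to the local extrema}

By Cauchy's formula, $\varrho(t)=\frac12|(Z^2)'(t)|$ is $O(\LL)$ times the mean of $|\zeta|^2$ on the circle of radius $1/\LL$ about $\frac12+it$. Lemma \ref{lem:fourth} therefore gives, for $|h|\leq T^{1/2}$,
\begin{equation}\label{eq:twopoint}
\int_{t\asymp T}\varrho(t)\varrho(t+h)\,dt\ll T\LL^4\bigl(\log(2+|h|)+\min(\LL,1/|h|)\bigr)^2 .
\end{equation}
Let $d\mathfrak m$ be the measure $V(t/T)\varrho(t)\varrho(t')\,dt\,dt'$. By the Lindel\"of bound, the left-hand side of \eqref{eq:smooth} equals $\iint(w\ast w)(t-t')\,d\mathfrak m+O(T^{1/2})$, and $(w\ast w)(0)=1$. Fix $A\geq1$. By \eqref{eq:twopoint}, the pairs with $|t-t'|>A/\LL$ contribute $O(T\LL^5/A)$. Hence
\begin{equation}\label{eq:micro}
\iint_{|t-t'|\leq A/\LL}d\mathfrak m=\left(\mathcal C\int V+O(1/A)+o(1)\right)T\LL^5 .
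\end{equation}

Let $N(t)$ now denote the number of zeros up to height $t$. By \eqref{eq:Mn},
\begin{equation}\label{eq:index}
\sum_nV(\gamma_n/T)\sum_{|r|\leq R}M_n^2M_{n+r}^2=\iint_{|N(t)-N(t')|\leq R}d\mathfrak m+O(T^{1/2}).
\end{equation}
We compare the regions in \eqref{eq:micro} and \eqref{eq:index}. Whenever $R\leq2\LL$, the Riemann--von Mangoldt formula shows that $|t-t'|\ll1$ in \eqref{eq:index}. By \eqref{eq:twopoint}, that integral is then $O(T\LL^5)$, and its part with $|t-t'|>A/\LL$ is $O(T\LL^5/A)$.

In the other direction, suppose that $|t-t'|\leq A/\LL$ and that more than $R$ zeros lie between $t$ and $t'$. Let $Z^*(t)$ be the maximum of $|Z(z)|$ on the disc $|z-t|\leq10A/\LL$. Dividing out these zeros and using the maximum principle, we see that $|Z(z)|\leq3^{-R}Z^*(t)$ for $|z-t|\leq2A/\LL$. Hence
\[
\varrho(t)\varrho(t')\ll81^{-R}\LL^2Z^*(t)^4 .
\]
By subharmonicity and Lemma \ref{lem:fourth}, $\int_{t\asymp T}Z^*(t)^4\,dt\ll_AT\LL^4$. These pairs therefore contribute $O_A(81^{-R}T\LL^5)$, which is $o(T\LL^5)$ because $R\to\infty$.

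Letting $A\to\infty$, we find that \eqref{eq:index} equals $(\mathcal C\int V+o(1))T\LL^5$. Now let $V$ approximate the indicator function of $[\varepsilon,1]$ from above and from below. The zeros with $T^{1/2}<\gamma_n\leq\varepsilon T$ contribute $O(\varepsilon T\LL^5)$, by the upper bound for \eqref{eq:index} in dyadic ranges. Those below $T^{1/2}$ contribute $O(T)$ by the Lindel\"of bound. Letting $\varepsilon\to0$ proves the first statement of the theorem.

On expanding the squares, the two integrals in the second statement become integrals of $\varrho(t)\varrho(t')$ against the weights
\[
\max\bigl(0,H-|\gamma_{N(t)}-\gamma_{N(t')}|\bigr)\qquad\text{and}\qquad\max\bigl(0,H-|t-t'|\bigr),
\]
up to an error $O(T^{1/2})$ from the ends of the range. By Littlewood's theorem, $\gamma_{n+1}-\gamma_n\to0$. So both weights are bounded, are supported on $|t-t'|\ll1$, and equal $H+o(1)$ when $t\asymp T$ and $|t-t'|\leq A/\LL$. The second statement therefore follows from \eqref{eq:twopoint} and \eqref{eq:micro}, on removing $V$ as before. This proves Theorem \ref{thm:main}.

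\section{Numerical Data}\label{sec:numerics}

The first polynomials in \eqref{eq:defs} are $\Phi_0=\Phi_1=y$, $\Phi_2=y-\frac13y^3$ and $\Phi_3=\frac56y-\frac12y^3$. Table \ref{tab:values} lists the first terms of the series for $\mathcal C$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(k,l)$ & $(1,1)$ & $(1,2)$ & $(1,3)$ & $(2,2)$ & $(2,3)$ & $(3,3)$\\
\hline
$I_{k,l}$ & $1$ & $4/5$ & $8/15$ & $68/105$ & $46/105$ & $286/945$\\
$3\int_0^1\Phi_k\Phi_l$ & $1$ & $4/5$ & $8/15$ & $68/105$ & $46/105$ & $285/945$\\
\hline
\end{tabular}
\medskip
\caption{The constants in \eqref{eq:diag} and \eqref{eq:cross}}
\label{tab:values}
\end{table}

The series converge quickly. Summing them numerically gives
\[
\sum_{k\geq1}g_k\Phi_k(y)\approx0.2860\,y+0.3245\,y^3-0.0137\,y^5+0.0005\,y^7 .
\]
At $y=1$ the exact value of this sum is $(e^2-5)/4$, which is $\pi$ times the constant in \eqref{eq:CG}. The two parts of $\pi^3\mathcal C$ are approximately $0.2324$ and $0.2322$, so the terms evaluated by Theorem \ref{thm:bilinear} make up almost exactly half of $\mathcal C\approx0.0150$.

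The constants in \eqref{eq:Conrey} are approximately $0.0052$ and $0.0131$. It follows that the term $r=0$ accounts for between $34\%$ and $88\%$ of the sum in Theorem \ref{thm:main}. In particular, pairs of distinct neighbouring extrema contribute a positive proportion of it.

\end{document}
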